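\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ldt}{Large deviation theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The exact rate of loss of memory of hidden Markov models}
\author{Claude}
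\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite hidden Markov model with an invertible, irreducible and aperiodic transition matrix, and with positive and pairwise distinct emission laws. We prove that the exponential rate of loss of memory of the filter exists as a nonrandom limit, for every pair of initial laws and at every state. The same rate holds in total variation, both for the filter and for the observed process. It equals the difference of the first two Lyapunov exponents for all pairs, unless the model is a tensor product of factors for which this difference is not the same. In that case it is the rate of one of the factors. Examples show that invertibility, positivity and distinctness are each needed.
\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $(X_t)_{t\in\Z}$ with a finite state space $\A$, seen through a memoryless channel: each $X_t$ emits a random symbol $Z_t$ from a finite alphabet $\B$. Given the observations $Z_{-n+1},\ldots,Z_{-1}$ and a law $\rho$ for $X_{-n}$, Bayes' rule produces a law $\nu^{[n]}_\rho$ for $X_0$, called the filter. The influence of $\rho$ fades as $n$ grows. We want the exact exponential rate at which it does so.

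\citet{AZ} related this rate to the first two Lyapunov exponents $\lambda_1,\lambda_2$ of a product of matrices driven by the observations. \citet{CL} proved that, for a positive model with an invertible transition matrix, the upper bound $\lambda_2-\lambda_1$ is attained in the following sense. For almost every observed sequence there are states $a,b,c$, possibly depending on the sequence, such that
\begin{equation}\label{old}
\limsup_{n\to\infty}\frac1n\log\bigl|\nu^{[n]}_b(a)-\nu^{[n]}_c(a)\bigr|=\lambda_2-\lambda_1 .
\end{equation}
They proved the analogue for the observed process when the emission matrix has rank $|\A|$. Their bound on the lower limit in total variation is in general smaller than $\lambda_2-\lambda_1$.

For the filter run forward in time, \citet{GG} completed and extended the argument of Atar and Zeitouni. They showed that the rate in total variation is $\lambda_2-\lambda_1$ for Lebesgue-almost every pair of initial laws. These results do not identify the rate of a prescribed pair, for instance of two given states. In continuous time, \citet{Chi} points out that the dependence of the rate on the pair is unclear as soon as there are more than two states.

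Here we determine this dependence for the discrete model. We show that \eqref{old} holds with a true limit, for \emph{every} $a$ and \emph{every} pair of distinct initial laws, with one kind of exception: tensor products of factors that forget at different speeds. In particular there is no exception when $|\A|$ is prime. In the exceptional models the limit still exists and is the rate of one of the factors. Instead of the rank condition we only ask that different states have different emission laws, so binary observations of a large chain are allowed. Without this last condition, we still obtain a nonrandom limit in total variation.

The proof uses the Zariski closure of the matrices, a method that goes back to \citet{GM}. Distinct emission laws force its Lie algebra to be split and semisimple, with weights of multiplicity one. This leaves tensor products as the only source of fast pairs. We must also exclude cancellations between irreducible components that grow at the same speed. \citet{Aoun} treated matrix coefficients on split groups when there are no such ties, and \citet{HS} proved nonconcentration estimates for integer matrices. Ties and arbitrary real entries both occur here, so we prove the estimate we need.

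Section~\ref{main} contains the definitions and statements, and Section~\ref{proofs} the proofs. In Section~\ref{examples} we apply the results to randomly perturbed chains over any finite alphabet and show that the hypotheses cannot be removed.

\section{Definitions and main results}\label{main}

Let $\A=\{1,\ldots,k\}$ with $k\ge2$, and $\B=\{1,\ldots,\ell\}$. The chain $(X_t)$ is stationary, irreducible and aperiodic, with transition matrix $P$ and invariant law $\pi$. Given the chain, the $Z_t$ are independent, with laws $q(\cdot|X_t)$. Our hypotheses are the following.
\begin{itemize}
\item[(A1)] $q(z|i)>0$ for all $z\in\B$ and $i\in\A$.
\item[(A2)] $\det P\ne0$.
\item[(A3)] The laws $q(\cdot|i)$, $i\in\A$, are pairwise distinct.
\end{itemize}
Hypotheses (H1)--(H3) of \citet{CL} require in addition that all entries of $P$ be positive and that $q$ have rank $k$.

Laws on $\A$ are row vectors, functions on $\A$ are column vectors, and $\ones$ is the constant function~$1$. Put
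\[
D_z=\operatorname{diag}\bigl(q(z|i)\bigr)_{i\in\A},\qquad L_z=D_zP,\qquad M_n=L_{Z_{-n+1}}\cdots L_{Z_{-1}} .
\]
The first two Lyapunov exponents are given by the almost sure, nonrandom limits
\[
\lambda_1=\lim_{n\to\infty}\frac1n\log\|M_n\|,\qquad
\lambda_1+\lambda_2=\lim_{n\to\infty}\frac1n\log\|{\wedge^2}M_n\| .
\]
We call $\lambda_2-\lambda_1$ the \emph{gap}. If $X_{-n}$ is given the law $\rho$, the conditional laws of $X_0$ and $Z_0$ are
\[
\nu^{[n]}_\rho=\frac{\rho PM_n}{\rho PM_n\ones},\qquad
\tilde\nu^{[n]}_\rho(z)=\sum_{a\in\A}\nu^{[n]}_\rho(a)\,q(z|a).
\]
We write $b$ for the point mass at $b$. Conditioning on $Z_{-n}=c$ amounts to taking $\rho(i)$ proportional to $\pi(i)q(c|i)$. The resulting laws are denoted by $\sigma^{[n]}_c$ and $\tilde\sigma^{[n]}_c$. The total variation distance $\TV$ is half the $\ell^1$ distance.

A sequence of random variables $\Delta_n\ge0$ \emph{has rate} $\gamma\in\R$ if, for every $\varepsilon>0$,
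\[
\P\Bigl(\Bigl|\frac1n\log\Delta_n-\gamma\Bigr|>\varepsilon\Bigr)
\]
tends to zero exponentially fast. By the Borel--Cantelli lemma, $n^{-1}\log\Delta_n\to\gamma$ almost surely. The definition involves only the law of each $\Delta_n$. Hence all our results also hold for the filter started at time $0$ and run up to time $n$.

A \emph{factorization} of the family $(L_z)$ consists of an identification $\A=\A_1\times\cdots\times\A_r$ with all $|\A_t|\ge2$, a positive diagonal matrix $H$, and nonnegative matrices $L^{(t)}_z$ indexed by $\A_t$, such that
\begin{equation}\label{factor}
L_z=H^{-1}\bigl(L^{(1)}_z\otimes\cdots\otimes L^{(r)}_z\bigr)H,\qquad z\in\B .
\end{equation}
The $r$ coordinates of a hidden path are then independent, given its endpoints and the observations. The gap $\gamma_t$ of the $t$th factor is defined like $\lambda_2-\lambda_1$, with $L^{(t)}_z$ in place of $L_z$ and along the same observed sequence. There is always a trivial factorization, with $r=1$.

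The model \emph{splits} if it has a factorization with $r\ge2$. It \emph{eventually splits} if, for some $d\ge1$, the family of all products $L_{z_1}\cdots L_{z_d}$ has such a factorization. Neither is possible when $k$ is prime. Proposition~\ref{criterion} gives another simple criterion.

\begin{theorem}\label{rigid}
Assume \textup{(A1)--(A3)}, and suppose that the model does not split. Then for all laws $\rho\ne\rho'$ on $\A$ and all $a\in\A$, the three sequences
\begin{equation}\label{three}
\bigl|\nu^{[n]}_\rho(a)-\nu^{[n]}_{\rho'}(a)\bigr|,\qquad
\TV\bigl(\nu^{[n]}_\rho,\nu^{[n]}_{\rho'}\bigr),\qquad
\TV\bigl(\tilde\nu^{[n]}_\rho,\tilde\nu^{[n]}_{\rho'}\bigr)
\end{equation}
have rate $\lambda_2-\lambda_1$. If the model does not eventually split, then $|\nu^{[n]}_\rho f-\nu^{[n]}_{\rho'}f|$ has rate $\lambda_2-\lambda_1$ for every nonconstant $f\colon\A\to\R$.
\end{theorem}

The next theorem covers all models satisfying the hypotheses, whether they split or not.

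\begin{theorem}\label{general}
Assume \textup{(A1)--(A3)}. There is a factorization, with gaps $\gamma_1,\ldots,\gamma_r$, such that $\max_t\gamma_t=\lambda_2-\lambda_1$ and the following statements hold.
\begin{itemize}
\item[\textup{(i)}] For all $\rho\ne\rho'$ and all $a\in\A$, the sequences \eqref{three} have a common rate $\gamma(\rho,\rho')$. It does not depend on $a$ and belongs to $\{\gamma_1,\ldots,\gamma_r\}$.
\item[\textup{(ii)}] For distinct states $b=(b_1,\ldots,b_r)$ and $c=(c_1,\ldots,c_r)$,
\[
\gamma(b,c)=\max\{\gamma_t:\ b_t\ne c_t\}.
\]
\item[\textup{(iii)}] There are states $i,j$ such that $\gamma(\rho,\rho')=\lambda_2-\lambda_1$ whenever $\rho(i)\rho'(j)\ne\rho(j)\rho'(i)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(A1)--(A3)}.
\begin{itemize}
\item[\textup{(i)}] One has $\gamma(\rho,\rho')=\lambda_2-\lambda_1$ for all $\rho\ne\rho'$ if and only if no factorization has two factors with different gaps.
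\item[\textup{(ii)}] There are nonrandom $b,c\in\B$ such that $\TV(\tilde\sigma^{[n]}_b,\tilde\sigma^{[n]}_c)$ and, for every $a\in\A$, $|\sigma^{[n]}_b(a)-\sigma^{[n]}_c(a)|$ have rate $\lambda_2-\lambda_1$.
\end{itemize}
\end{corollary}

Without (A3) the limit at a single state can fail to exist. It survives in total variation, although in this case we do not describe the exceptional pairs.

\begin{theorem}\label{tv}
Assume \textup{(A1)--(A2)}. For all $\rho\ne\rho'$, the sequence $\TV(\nu^{[n]}_\rho,\nu^{[n]}_{\rho'})$ has a rate, which is at most $\lambda_2-\lambda_1$. For every $\rho$ there is a nonrandom $c\in\A$ such that $\TV(\nu^{[n]}_\rho,\nu^{[n]}_c)$ has rate $\lambda_2-\lambda_1$.
\end{theorem}

\begin{remark}
Together these results imply Theorem 2.2 and the lower bounds in Corollary 2.3 of \citet{CL}, under the hypotheses made there.
\end{remark}

\section{Proofs}\label{proofs}

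Hypotheses (A1)--(A2) are in force throughout. We rescale each $D_z$ by a positive constant so that $|\det L_z|=1$. This does not affect the filter, the gaps or the existence of factorizations. The notation $x\asymp y$ means $C^{-1}y\le x\le Cy$ for a nonrandom constant $C$.

Let $V=\R^k$, with basis $(\be_a)$. We use the same letter for a matrix and for its action on $\wedge^2V$. Two row vectors define the linear form
\[
(\theta\wedge\theta')(x\wedge y)=(\theta x)(\theta'y)-(\theta y)(\theta'x).
\]
Given $\rho\ne\rho'$, put
\[
g_n=L_1M_n,\qquad \theta=\rho D_1^{-1},\qquad\theta'=\rho'D_1^{-1},\qquad\varphi=\theta\wedge\theta'\ne0 .
\]
Then $\theta g_n=\rho PM_n$. As in \citet{AZ}, we pass to exterior products:
\begin{equation}\label{wedge}
\nu^{[n]}_\rho f-\nu^{[n]}_{\rho'}f=\frac{\varphi\, g_n(f\wedge\ones)}{(\theta g_n\ones)(\theta'g_n\ones)} .
\end{equation}
Some power $P^m$ is positive, and then so are all products of $m$ matrices $L_z$. Thus the row sums of $g_n$ are comparable to each other. For probability vectors $x,x'$, the identities $(x-x')f=(x\wedge x')(f\wedge\ones)$ and $x\wedge x'=(x-x')\wedge x'$ give $\TV(x,x')\asymp\|x\wedge x'\|$. Therefore
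\begin{equation}\label{compare}
\theta g_n\ones\asymp\|\theta g_n\|\asymp\|g_n\|,\qquad
\TV\bigl(\nu^{[n]}_\rho,\nu^{[n]}_{\rho'}\bigr)\asymp\frac{\|\varphi g_n\|}{\|g_n\|^2}.
\end{equation}

The first lemma identifies the gap of a factor. For the trivial factorization it is close to the relation between the gap and Birkhoff's coefficient in \citet{GG}.

\begin{lemma}\label{gap}
For any factorization and any $t$, almost surely,
\[
\lim_{n\to\infty}\frac1n\log\max_{b,c}\TV\bigl(\nu^{[n]}_b,\nu^{[n]}_c\bigr)=\gamma_t ,
\]
where the maximum is over the pairs of states that differ only in coordinate $t$.
\end{lemma}

\begin{proof}
Write $Hg_nH^{-1}=x_n\otimes y_n$, where $x_n$ is the product of the matrices of the $t$th factor. The rows of $g_n$ have comparable norms, hence so do those of $x_n$. By \eqref{compare}, $\TV(\nu^{[n]}_b,\nu^{[n]}_c)$ is comparable to the sine of the angle between rows $b$ and $c$ of $g_n$. Since $H$ is fixed, this is comparable to the sine of the angle between rows $b_t$ and $c_t$ of $x_n$. The maximum is therefore comparable to $\|{\wedge^2}x_n\|/\|x_n\|^2$.
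\end{proof}

We now assume (A3) as well, until the proof of Theorem~\ref{tv}. Let $G$ be the Zariski closure in $\mathrm{GL}_k(\R)$ of the semigroup generated by the $L_z$. Like the Zariski closure of any semigroup of invertible matrices, it is a Lie group with finitely many connected components. Let $G^+$ be its identity component for the usual topology, and $\g$ its Lie algebra. For standard facts on semisimple Lie algebras and groups we refer to \citet{Hum} and \citet{Knapp}.

\begin{lemma}\label{lie}
The algebra $\g$ is split semisimple and acts irreducibly on $\mathbb C^k$. Its diagonal matrices form a Cartan subalgebra $\fa$, for which the vectors $\be_a$ have pairwise distinct weights. All the $L_z$ lie in the same coset of $G^+$.
\end{lemma}

\begin{proof}
The positive diagonal matrix $D=D_zD_{z'}^{-1}=L_zL_{z'}^{-1}$ lies in $G$. A polynomial evaluated at $D^t$ is a finite sum of real exponentials in $t$. If it vanishes at all integers, it vanishes identically. Hence $D^t\in G^+$ for all real $t$. This proves the last assertion and shows that $\log D\in\g$.

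If entries $i$ and $j$ of $\log D$ agreed for all $z,z'$, then $q(\cdot|i)$ and $q(\cdot|j)$ would be proportional, hence equal. By (A3), some linear combination of the matrices $\log D$ thus has distinct diagonal entries. It follows that every $\g$-invariant subspace of $\mathbb C^k$ is spanned by basis vectors.

A positive power $L_1^m$ normalizes $\g$. It maps any nonzero invariant subspace to an invariant subspace containing a positive vector, and the latter must be $\mathbb C^k$. So $\g$ is irreducible. Its elements have trace zero, since $|\det|=1$ on $G$. Hence $\g$ is semisimple \citep[Section 19.1]{Hum}. Finally, $\fa$ is abelian, equals its own centralizer in $\g$, and acts diagonalizably over $\R$ on $\g$. It is thus a split Cartan subalgebra.
\end{proof}

Let $\g=\bigoplus_{s\in\Sigma}\g_s$ be the decomposition into simple ideals. Then $V\simeq\bigotimes_sV_s$, where $V_s$ is a nontrivial irreducible $\g_s$-module whose weights have multiplicity one. Choose a basis of weight vectors in each $V_s$, indexed by a set $\mathscr C_s$. The isomorphism matches weight lines. It therefore gives an identification
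\begin{equation}\label{coords}
\A=\prod_{s\in\Sigma}\mathscr C_s,\qquad a=(a^s)_{s\in\Sigma},\qquad \be_a\longmapsto h(a)\bigotimes_{s\in\Sigma}\be_{a^s},
\end{equation}
with real numbers $h(a)\ne0$. Fix simple roots $\alpha$, with Chevalley generators $E_\alpha,F_\alpha$. Let $\chi$ be the highest weight of $V$, and $v$ a highest weight vector.

The following fact can be read from the classification of weight multiplicity free modules by \citet{Howe}. It also has a short direct proof.

\begin{lemma}\label{oneroot}
Each $\g_s$ has exactly one simple root $\alpha_s$ with $F_{\alpha_s}v\ne0$.
\end{lemma}

\begin{proof}
There is at least one, since $V_s$ is nontrivial. Suppose there are two. The Dynkin diagram of $\g_s$ then contains a path $\beta_1,\ldots,\beta_m$, with $m\ge2$ and generators $E_j,F_j$, such that $F_1v\ne0$, $F_mv\ne0$ and $F_jv=0$ for $1<j<m$. Put
\[
x=F_m\cdots F_1v,\qquad y'=F_2\cdots F_mv,\qquad y=F_1y' .
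\]
For $j<m$, the vector $F_{j+1}\cdots F_mv$ is killed by $E_j$, and its weight is positive on the coroot $\beta_j^\vee$. By downward induction, $y'\ne0$.

Let $n_1=\chi(\beta_1^\vee)>0$. Then $E_1y=n_2y'$ with $n_2>n_1$. On the other hand, $E_1x=n_1F_m\cdots F_2v$, which is $n_1y'$ if $m=2$ and $0$ if $m>2$. Since $x$ and $y\ne0$ lie in the same weight line, $x=ty$ with $0\le t<1$. By symmetry $y=t'x$ with $0\le t'<1$, a contradiction.
\end{proof}

The vectors $v$ and $F_{\alpha_s}v$ are multiples of basis vectors, which we call $\be_o$ and $\be_{o_s}$. In $\wedge^2V$, the vector $\be_o\wedge\be_{o_s}$ is a highest weight vector, and its weight $2\chi-\alpha_s$ has multiplicity one. So it generates an irreducible submodule $U_s$ that occurs only once in $\wedge^2V$. Let $w\mapsto w_s$ be the equivariant projection onto $U_s$. For a linear form $\varphi$ on $\wedge^2V$ and a vector $w\in\wedge^2V$, set
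\[
I(\varphi)=\{s\in\Sigma:\varphi|_{U_s}\ne0\},\qquad J(w)=\{s\in\Sigma:w_s\ne0\}.
\]
The coordinate form $(\be_o\wedge\be_{o_s})^{\mathsf T}$ vanishes on the invariant complement of $U_s$. Hence
\begin{equation}\label{IJ}
\begin{aligned}
s\in I(\varphi)&\iff \varphi\, g(\be_o\wedge\be_{o_s})\ne0\text{ for some }g\in G^+,\\
s\in J(w)&\iff(\be_o\wedge\be_{o_s})^{\mathsf T}gw\ne0\text{ for some }g\in G^+ .
\end{aligned}
\end{equation}

Conjugation by $L_z$ maps $\g_s$ to $\g_{\omega(s)}$, for a permutation $\omega$ of $\Sigma$. By Lemma~\ref{lie}, $\omega$ does not depend on $z$. Split Cartan subalgebras with a choice of simple roots are all conjugate under $G^+$. So for some $u\in G^+$, the matrix $uL_z$ normalizes $\fa$ and permutes the simple roots. It fixes $\chi$, and hence maps $\alpha_s$ to $\alpha_{\omega(s)}$. Since $L_z$ permutes the isotypic components of $\wedge^2V$, we get
\begin{equation}\label{permute}
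L_zU_s=U_{\omega(s)},\qquad (L_zw)_{\omega(s)}=L_zw_s .
\end{equation}

The next lemma is the algebraic core of the proof. The derivative used in its first part is the one behind the Gaussian maps of \citet{Wahl}.

\begin{lemma}\label{key}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] If $\varphi=\theta\wedge\theta'\ne0$ for some real row vectors $\theta,\theta'$, then $I(\varphi)\ne\varnothing$. Moreover, with $C$ independent of $\varphi$,
\[
\|\varphi g\|\le C\|\varphi\|\max_{s\in I(\varphi)}\|g|_{U_s}\|,\qquad g\in G^+ .
\]
\item[\textup{(ii)}] $J(f\wedge\ones)\ne\varnothing$ for every nonconstant $f$.
\item[\textup{(iii)}] $J(\be_a\wedge\ones)=\Sigma$ for every $a\in\A$.
\item[\textup{(iv)}] $I(\be_b^{\mathsf T}\wedge\be_c^{\mathsf T})=\{s:b^s\ne c^s\}$ for all $b,c\in\A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Pi$ be the set of simple roots of the ideals $\g_s$ with $s\notin I(\varphi)$. Let $V_\Pi$ be the span of the vectors $F_{\beta_1}\cdots F_{\beta_j}v$, with $j\ge0$ and $\beta_1,\ldots,\beta_j\in\Pi$. By Lemma~\ref{oneroot} and \eqref{IJ},
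\[
\varphi\, g(v\wedge F_\beta v)=0\qquad\text{for all }g\in G^+,\ \beta\in\Pi .
\]
By irreducibility and analyticity, the function $R(g)=\theta gv/\theta'gv$ is defined on a dense open subset of $G^+$. The last display says that $R$ is killed by the left-invariant vector fields $F_\beta$, $\beta\in\Pi$. Applying these fields repeatedly to the identity $\theta gv=R(g)\,\theta'gv$ gives
\[
\theta gx=R(g)\,\theta'gx\qquad\text{for all }x\in V_\Pi .
\]
Therefore $\varphi$ vanishes on the submodule generated by $\wedge^2V_\Pi$. If $I(\varphi)$ were empty, we would have $V_\Pi=V$ and $\varphi=0$.

Fix a decomposition of $\wedge^2V$ into irreducible modules. Let $U$ be a summand with $\varphi|_U\ne0$, and let $\chi_U$ be its highest weight. The highest weight vector of $U$ is not in $\wedge^2V_\Pi$. So it involves some $\be_i\wedge\be_j$ with $\be_i\notin V_\Pi$. The vector $\be_i$ is obtained from $v$ by lowering operators, one of which belongs to a $\g_s$ with $s\in I(\varphi)$. Different ideals commute, so by Lemma~\ref{oneroot} the first operator of $\g_s$ to be applied is $F_{\alpha_s}$. It follows that $2\chi-\alpha_s-\chi_U$ is a nonnegative combination of simple roots.

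By the Cartan decomposition, $g=u\exp(\kappa)u'$, with $u,u'$ in a fixed compact subgroup and $\kappa$ in the closed positive chamber of $\fa$. Hence
\[
\|g|_U\|\asymp e^{\chi_U(\kappa)}\le e^{(2\chi-\alpha_s)(\kappa)}\asymp\|g|_{U_s}\| .
\]
Summing over $U$ proves (i).

(ii) The transpose of $\g$ is irreducible and split semisimple, with the same Cartan subalgebra, roots and weights as $\g$. It therefore has the same states $o$ and $o_s$. By \eqref{IJ}, $J(w)$ is the set $I(w^{\mathsf T})$ for the transposed algebra, so the proof of (i) applies.

(iii) The terms of $\be_a\wedge\ones=\sum_{j\ne a}\be_a\wedge\be_j$ have distinct weights. The submodule generated by this vector thus contains $\be_a\wedge V$. It then contains $g\be_a\wedge V$ for all $g\in G^+$. By irreducibility of $V$, it is all of $\wedge^2V$.

(iv) In the coordinates \eqref{coords}, write $v=\bigotimes_t v^t$ and $g=\bigotimes_tg^t$. The $g^t$ range independently over the connected groups with Lie algebras $\g_t$. Up to a nonzero constant, $(\be_b^{\mathsf T}\wedge\be_c^{\mathsf T})\,g(v\wedge F_{\alpha_s}v)$ equals
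\[
\bigl(\be_{b^s}^{\mathsf T}\wedge\be_{c^s}^{\mathsf T}\bigr)\,g^s\bigl(v^s\wedge F_{\alpha_s}v^s\bigr)\;
\prod_{t\ne s}\bigl(\be_{b^t}^{\mathsf T}g^tv^t\bigr)\bigl(\be_{c^t}^{\mathsf T}g^tv^t\bigr).
\]
The factors with $t\ne s$ are nonzero analytic functions, by irreducibility. By the proof of (i), applied to $\g_s$ acting on $V_s$, the first factor is a nonzero function exactly when $b^s\ne c^s$.
\end{proof}

We turn to the probabilistic part. The observations are not independent, but regeneration reduces the problem to independent matrices. A product $u$ of $j$ matrices $L_z$ will be called a \emph{word} of length $|u|=j$. The next lemma does not use (A3).

\begin{lemma}\label{regen}
Fix $d\ge1$. There are i.i.d.\ words $Y_1,Y_2,\ldots$, with lengths divisible by $d$, and a number $\tau>0$ with the following properties, where $S_N=Y_1\cdots Y_N$.
\begin{itemize}
\item[\textup{(i)}] $\E\max(\|Y_1\|,\|Y_1^{-1}\|)^t<\infty$ for some $t>0$. The group generated by the support of $Y_1$ contains all words of length $d$.
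\item[\textup{(ii)}] Let $\delta>0$. Outside an event of probability exponentially small in $n$, a matrix with the same law as $g_n$ has the form $uS_Nu'$, where
\[
|N-n/\tau|\le\delta n,\qquad |u|,|u'|\le\delta n,\qquad |u|+|u'|\equiv n \pmod d .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By stationarity, $g_n$ has the law of $L_1L_{Z_0}\cdots L_{Z_{n-2}}$. Let $T_0<T_1<\cdots$ be the times in $\{0,d,2d,\ldots\}$ at which the chain is in state $1$. Let $Y_j$ be the product of the $L_{Z_t}$ over $T_{j-1}\le t<T_j$. These words are i.i.d.\ by the strong Markov property.

The variables $T_0$ and $T_j-T_{j-1}$ have exponential tails. This gives the moment bound. With Cram\'er's theorem it also gives (ii), for $\tau=\E(T_1-T_0)$. For large $m$ we have $P^{dm}(1,1)>0$. By (A1), every word of length $dm$ is then a product of elements of the support. Taking quotients of words of lengths $d(m+1)$ and $dm$ completes (i).
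\end{proof}

The lemma will be used as follows. Suppose that an estimate on $uS_Nu'$ fails with probability at most $Ce^{-c_0N}$, uniformly over nonrandom words $u,u'$. There are only $e^{O(\delta n)}$ triples $(u,N,u')$ as in (ii). For small $\delta$, the estimate therefore holds for all of them at once, and hence for $g_n$, except with exponentially small probability. The matrices $u,u'$ and their inverses have norms at most $e^{O(\delta n)}$, so they change exponential rates by $O(\delta)$.

Choose $d$ with $L_1^d\in G^+$. By Lemma~\ref{lie}, all words of length $d$ lie in $G^+$, and $\omega^d$ is the identity. Let $\Gamma\subset G^+$ be the semigroup generated by the support of $Y_1$. Its Zariski closure is a group containing all words of length $d$. So this closure has finite index in $G$ and contains $G^+$.

We recall the following result, which goes back to Le Page and Guivarc'h; see \citet[Chapters 13 and 14, in particular Lemma 14.11]{BQ}. A semigroup is \emph{strongly irreducible} if it preserves no finite union of proper nonzero subspaces. It is \emph{proximal} if suitable scalar multiples of its elements converge to a matrix of rank one.

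\begin{ldt}
Let $S_N$ be a product of $N$ i.i.d.\ invertible real matrices satisfying the moment bound of Lemma~\ref{regen}\textup{(i)}. Suppose that their support generates a strongly irreducible and proximal semigroup, and let $\Lambda$ be the top Lyapunov exponent. For every $\varepsilon>0$ there are $C,c_0>0$ such that, for every unit vector $y$ and unit linear form $\psi$,
\begin{equation}\label{LD}
\P\bigl(e^{N(\Lambda-\varepsilon)}\le|\psi S_Ny|\le\|S_N\|\le e^{N(\Lambda+\varepsilon)}\bigr)\ge1-Ce^{-c_0N}.
\end{equation}
\end{ldt}

The theorem applies to the $Y_j$, and to their inverses, acting on any irreducible $\g$-submodule $U$ of a rational representation of $\mathrm{GL}_k$. Indeed, $\Gamma$ is strongly irreducible on $U$ because $G^+$ is connected. The group $G^+$ is proximal on $U$ because $\g$ is split, so that the highest weight space is a line. By \citet{GM}, a strongly irreducible real semigroup is proximal whenever its Zariski closure is. We write $\Lambda(U)$ for the top exponent of $S_N$ on $U$.

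Let $\cE$ be the linear span of $G^+$ in $\operatorname{End}(\wedge^2V)$, with the Hilbert--Schmidt norm. It is an algebra, on which $G^+$ acts by left multiplication. The following lemma excludes cancellations between components. Its proof is a quantitative form of the induction on dimension by which \citet{Fur} showed that stationary measures do not charge subspaces.

\begin{lemma}\label{small}
There are $A,C,c_0>0$ such that, for every proper subspace $W$ of $\cE$ and every $m\ge1$,
\[
\P\bigl(\dist(S_m,W)\le e^{-Am}\bigr)\le Ce^{-c_0m}.
\]
\end{lemma}

\begin{proof}
We use induction on $j=\dim W$. The case $j=0$ holds because $S_m$ has determinant one, so $\|S_m\|\ge1$. Let $1\le j<\dim\cE$. We will choose $A$ large. The constants in $O(m)$ and in the exponential bounds below depend neither on $W$ nor on $A$.

Write $S_m=hx$, where $h$ is the product of the first $\lfloor m/2\rfloor$ factors. Let $h'$ be a copy of $h$, independent of $(h,x)$. Call a matrix \emph{moderate} if it and its inverse have norm at most $e^{Bm}$. By the moment bound, we can fix $B$ so that $h$ and $x$ are moderate except with exponentially small probability. It remains to bound
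\[
p=\P\bigl(h,x\text{ moderate},\ \dist(hx,W)\le e^{-Am}\bigr),
\]
and we may assume $p>0$.

\emph{Step 1: $W$ is not almost invariant.} Let $\xi\in\wedge^j\cE$ be a unit vector representing $W$, so that $\dist(y,W)=\|y\wedge\xi\|$. Fix a decomposition of $\wedge^j\cE$ into irreducible modules. Let $\xi_1$ be the sum of the components of $\xi$ in the nontrivial ones.

Since $p>0$, there is $g\in G^+$ with $\|g^{\pm1}\|\le e^{2Bm}$ and $\|g\wedge\xi\|\le e^{-Am}$. Fix a basis of $\cE$ consisting of elements $u$ of $G^+$. A unit vector $y\in\cE$ orthogonal to $W$ can be written $(yg^{-1})g$. It is thus a combination of the $ug$ with coefficients at most $e^{O(m)}$. Hence $\|ug\wedge\xi\|\ge e^{-O(m)}$ for some $u$ in the basis. On the other hand,
\[
ug\wedge\xi=u(g\wedge\xi)+ug\wedge(\xi_1-u\xi_1)
\]
has norm at most $Ce^{-Am}+e^{O(m)}\|\xi_1\|$. For large $A$ we get $\|\xi_1\|\ge e^{-O(m)}$. So the component $\xi_U$ of $\xi$ in some nontrivial irreducible summand $U$ has norm at least $e^{-O(m)}$.

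\emph{Step 2: two random translates of $W$ are separated.} Put $W_1=h^{-1}W$, $W_2=h'^{-1}W$ and
\[
\zeta=\max\{\dist(y,W_2):y\in W_1,\ \|y\|=1\}.
\]
The unit $j$-vectors representing $W_1$ and $W_2$ agree up to sign, with an error at most $C\zeta$. Since $\g$ is semisimple, $\dim U\ge2$. Given $h'$, we can therefore choose a unit linear form $\psi$ on $U$ that vanishes at $h'^{-1}\xi_U$. If $h$ is moderate, then
\[
|\psi h^{-1}\xi_U|\le C\zeta\|h^{-1}\xi\|\le\zeta e^{O(m)} .
\]
By \eqref{LD} for the inverses and by Step 1, the left side is at least $e^{-O(m)}$ except with exponentially small probability. Hence $\zeta\ge e^{-O(m)}$ except with exponentially small probability.

\emph{Step 3: reduction of the dimension.} If $\zeta>0$, choose unit vectors $y\in W_1$ and $y'\perp W_2$ with $\langle y,y'\rangle=\zeta$. The space $W_0=W_1\cap y'^\perp$ has dimension $j-1$ and depends only on $(h,h')$. If $x_1$ is the orthogonal projection of $x$ on $W_1$, then $x_1-\zeta^{-1}\langle x_1,y'\rangle y\in W_0$. This gives
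\[
\dist(x,W_0)\le\frac2\zeta\bigl(\dist(x,W_1)+\dist(x,W_2)\bigr).
\]
By the Cauchy--Schwarz inequality in the variable $x$,
\[
p^2\le\P\bigl(h,h'\text{ moderate},\ \dist(hx,W)\le e^{-Am},\ \dist(h'x,W)\le e^{-Am}\bigr).
\]
On this event, and outside the exceptional event of Step 2, we have $\dist(x,W_0)\le e^{-Am+O(m)}$. Now $x$ is independent of $W_0$ and has the law of $S_{\lceil m/2\rceil}$. For large $A$, the induction hypothesis shows that $p^2$ is exponentially small.
\end{proof}

Theorems \ref{rigid} and \ref{general} will be deduced from the next proposition. Put
\[
\lambda=\Lambda(V)/\tau,\qquad \mu_s=\Lambda(U_s)/\tau .
\]

\begin{proposition}\label{growth}
The sequence $\|g_n\|$ has rate $\lambda$, and $\mu_{\omega(s)}=\mu_s$ for all $s$. Let $\varphi=\theta\wedge\theta'\ne0$, $w\in\wedge^2V$ and $\varepsilon>0$. Except with probability exponentially small in $n$,
\begin{align}
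\frac1n\log\|\varphi g_n\|&\le\max_{s\in I(\varphi)}\mu_s+\varepsilon,\label{upper}\\
\frac1n\log|\varphi g_nw|&\ge\mu_s-\varepsilon\qquad\text{for all }s\in I(\varphi)\cap\omega^n(J(w)).\label{lower}
\end{align}
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{LD} on $V$ and Lemma~\ref{regen}.

Let $Q_n=L_{Z_0}\cdots L_{Z_{n-1}}$ and $Q_n'=L_{Z_1}\cdots L_{Z_n}$, with $n$ a multiple of $d$. Almost surely $Q_n=uS_Nu'$, with $N/n\to1/\tau$ and with words $u,u'\in G^+$ of length $o(n)$. So $n^{-1}\log\|Q_n|_{U_s}\|\to\mu_s$, and the same holds for $Q'_n$ by stationarity. The identity $Q_nL_{Z_n}=L_{Z_0}Q'_n$ and \eqref{permute} give $\|Q_n|_{U_{\omega(s)}}\|\asymp\|Q'_n|_{U_s}\|$. Hence $\mu_{\omega(s)}=\mu_s$.

For a word $u$ we have $\varphi u=\theta u\wedge\theta'u$ and $I(\varphi u)=\omega^{-|u|}(I(\varphi))$. Apply Lemma~\ref{key}(i) to $\varphi u$ and $S_N$, and then \eqref{LD} on each $U_s$. Since $\mu_s$ is invariant under $\omega$, Lemma~\ref{regen} gives \eqref{upper}.

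For the lower bound we first show that, uniformly over linear forms $\psi$ on $\wedge^2V$ and vectors $y\in\wedge^2V$,
\begin{equation}\label{coef}
\P\Bigl(|\psi S_Ny|<e^{N(\Lambda(U_s)-\varepsilon)}\,\|\psi|_{U_s}\|\,\|y_s\|\Bigr)\le Ce^{-c_0N}.
\end{equation}
We may assume $\psi|_{U_s}\ne0$ and $y_s\ne0$. Write $S_N=S_mS'$ with $m=\lceil\delta' N\rceil$, and consider the linear form $\Phi(x)=\psi xS'y$ on $\cE$. The module $U_s$ is absolutely irreducible and occurs once. By the double centralizer theorem, $\cE$ contains all endomorphisms of $U_s$, extended by zero on the invariant complement. Hence
\[
\|\Phi\|\ge C^{-1}\|\psi|_{U_s}\|\,\|S'y_s\| .
\]
By \eqref{LD}, $\|S'y_s\|\ge e^{(N-m)(\Lambda(U_s)-\varepsilon/2)}\|y_s\|$. By Lemma~\ref{small}, applied conditionally on $S'$ to $W=\ker\Phi$, we have $|\Phi(S_m)|\ge e^{-Am}\|\Phi\|$. Both inequalities hold except with exponentially small probability. Taking $\delta'$ small proves \eqref{coef}.

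Now let $s=\omega^n(t)\in I(\varphi)$ with $t\in J(w)$. Take $u,u'$ as in Lemma~\ref{regen}(ii), and put $t'=\omega^{|u'|}(t)$. Since $\omega^d$ is the identity, \eqref{permute} gives $uU_{t'}=U_s$ and $(u'w)_{t'}=u'w_t$. So $(\varphi u)|_{U_{t'}}$ and $(u'w)_{t'}$ have norms at least $C^{-1}e^{-O(\delta n)}$. Apply \eqref{coef} with $\psi=\varphi u$, $y=u'w$ and the index $t'$. As $\mu_{t'}=\mu_s$, Lemma~\ref{regen} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $\rho\ne\rho'$ the set $I(\varphi)$ is nonempty, by Lemma~\ref{key}(i). Define
\begin{equation}\label{formula}
\gamma(\rho,\rho')=\max_{s\in I(\varphi)}\mu_s-2\lambda .
\end{equation}
The second sequence in \eqref{three} dominates the other two. So \eqref{compare} and \eqref{upper} give the required upper bound for all three.

The lower bound for the first sequence, and hence for the second, follows from \eqref{wedge} and \eqref{lower}, since $J(\be_a\wedge\ones)=\Sigma$. For the third, let $s$ attain the maximum in \eqref{formula}, and put $t=\omega^{-n}(s)$. By (A3) there is $z\in\B$ with $q(z|o)\ne q(z|o_t)$. For $f=q(z|\cdot)$, taking $g$ to be the identity in \eqref{IJ} shows that $t\in J(f\wedge\ones)$. Thus \eqref{wedge} and \eqref{lower} bound $|\tilde\nu^{[n]}_\rho(z)-\tilde\nu^{[n]}_{\rho'}(z)|$ from below. As $\B$ is finite, it does not matter that $z$ depends on $n$. All three sequences therefore have rate $\gamma(\rho,\rho')$.

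We now construct the factorization. Let $\Sigma_1,\ldots,\Sigma_r$ be the orbits of $\omega$, and let $\A_t=\prod_{s\in\Sigma_t}\mathscr C_s$. Conjugation by $L_z$ preserves $\bigoplus_{s\in\Sigma_t}\g_s$. It therefore preserves the associative algebra generated by this ideal, which is the full matrix algebra of $\bigotimes_{s\in\Sigma_t}V_s$. Automorphisms of a full matrix algebra are inner. With $H_0=\operatorname{diag}(h(a))$ as in \eqref{coords}, it follows that
\[
H_0L_zH_0^{-1}=B^{(1)}_z\otimes\cdots\otimes B^{(r)}_z
\]
for some real matrices $B_z^{(t)}$. Taking absolute values of all entries gives \eqref{factor}.

The number $\mu_s$ is constant on each orbit. If $b\ne c$ differ only in coordinate $t$, then Lemma~\ref{key}(iv) gives $\gamma(b,c)=\mu_s-2\lambda$ for $s\in\Sigma_t$. By Lemma~\ref{gap}, this number is $\gamma_t$. Statements (i) and (ii) now follow from \eqref{formula} and Lemma~\ref{key}(iv). Lemma~\ref{gap} for the trivial factorization gives $\max_t\gamma_t=\max_{b\ne c}\gamma(b,c)=\lambda_2-\lambda_1$.

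For (iii), take $s$ with $\mu_s$ maximal, and $(i,j)=(o,o_s)$. The condition on $\rho,\rho'$ says that $\varphi(\be_o\wedge\be_{o_s})\ne0$. Hence $s\in I(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If the model does not split, then $r=1$ in Theorem~\ref{general}. This proves the first assertion.

The words of length $d$ normalize every $\g_s$. The construction above therefore gives them a factorization with $|\Sigma|$ factors. If the model does not eventually split, then $|\Sigma|=1$. By Lemma~\ref{key}(i) and (ii), $I(\varphi)=J(f\wedge\ones)=\Sigma$ for every nonconstant $f$. The second assertion follows from \eqref{wedge}, \eqref{compare} and Proposition~\ref{growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If no factorization has two different gaps, all the $\gamma_t$ in Theorem~\ref{general} equal $\lambda_2-\lambda_1$. Conversely, suppose that all pairs have rate $\lambda_2-\lambda_1$. By Lemma~\ref{gap}, every factor of every factorization then has this gap. This proves (i).

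For (ii), take $i,j$ as in Theorem~\ref{general}(iii). By (A3), $q(\cdot|i)$ and $q(\cdot|j)$ are not proportional. So $q(b|i)q(c|j)\ne q(b|j)q(c|i)$ for some $b,c\in\B$. The initial laws defining $\sigma^{[n]}_b$ and $\sigma^{[n]}_c$ then satisfy the condition of Theorem~\ref{general}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tv}]
We no longer assume (A3), and we use Lemma~\ref{regen} with $d=1$. By \eqref{compare}, the rate exists if $\|\psi g_n\|$ has a rate for every nonzero linear form $\psi$ on $V$ or on $\wedge^2V$.

We use two results of \citet{FK}; see also \citet{Hen}. First, there is a nonrandom flag of subspaces, invariant under the support of $Y_1$, with the following property. For each $x$ in the difference of two consecutive subspaces, $N^{-1}\log\|xS_N\|$ converges almost surely to a constant depending only on these subspaces, and these constants increase strictly along the flag. Second, the top exponent of a space is the larger of the top exponents of an invariant subspace and of the quotient.

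Let $W\supset W'$ be the consecutive subspaces with $\psi\in W\setminus W'$, and let $\Lambda$ be their constant. Both subspaces are invariant under all the $L_z$, by Lemma~\ref{regen}(i). The top exponent on $W$ is $\Lambda$. Every nonzero vector of $W/W'$ also grows at rate $\Lambda$. Otherwise the first result would give a nonzero invariant subspace of $W/W'$ with top exponent below $\Lambda$. By the second result its preimage would have top exponent below $\Lambda$, although it meets $W\setminus W'$.

By the ergodic theorem, $\E\log(\|xY_1\|/\|x\|)$ therefore has mean $\Lambda$ under every stationary measure on the projective space of $W/W'$. Limit points of Ces\`aro averages of the laws of the projective chain, with arbitrary starting points, are stationary. Hence $N^{-1}\E\log\|xS_N\|\to\Lambda$ uniformly over unit vectors $x\in W/W'$. Given $\varepsilon>0$, we can thus choose $N_0$ large and then, by the moment bound, $t>0$ small, so that
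\[
\sup_{x\in W/W',\ \|x\|=1}\E\|xS_{N_0}\|^{-t}\le e^{-tN_0(\Lambda-\varepsilon)},\qquad
\E\|S_{N_0}|_W\|^t\le e^{tN_0(\Lambda+\varepsilon)} .
\]
Iterate these bounds over independent blocks and apply Markov's inequality. Uniformly over $y\in W\setminus W'$, and except with exponentially small probability, we obtain
\[
e^{N(\Lambda-2\varepsilon)}\dist(y,W')\le\|yS_N\|\le e^{N(\Lambda+2\varepsilon)}\|y\| .
\]
Take $y=\psi u$, for which $\dist(y,W')\ge C^{-1}e^{-O(|u|)}$. By Lemma~\ref{regen}, $\|\psi g_n\|$ has rate $\Lambda/\tau$.

Finally, $\nu^{[n]}_\rho$ is a convex combination of the $\nu^{[n]}_b$. Hence
\[
\TV\bigl(\nu^{[n]}_\rho,\nu^{[n]}_{\rho'}\bigr)\le\max_{b,c}\TV\bigl(\nu^{[n]}_b,\nu^{[n]}_c\bigr)\le2\max_c\TV\bigl(\nu^{[n]}_\rho,\nu^{[n]}_c\bigr).
\]
The remaining assertions follow from Lemma~\ref{gap} for the trivial factorization.
\end{proof}

\section{Perturbed processes and counterexamples}\label{examples}

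Splitting can often be excluded by looking at the channel alone.

\begin{proposition}\label{criterion}
Assume \textup{(A1)--(A2)}. If the model eventually splits, there are four distinct states $i_1,\ldots,i_4$ such that
\begin{equation}\label{cross}
\frac{q(z|i_1)\,q(z|i_2)}{q(z|i_3)\,q(z|i_4)}
\end{equation}
does not depend on $z$.
\end{proposition}

\begin{proof}
After grouping factors, suppose that the words of length $d$ factorize over $\A_1\times\A_2$. For a word $u$ of length $d-1$, we have $D_zD_{z'}^{-1}=(L_zu)(L_{z'}u)^{-1}$. This matrix commutes with $H$, so it is a tensor product. Its diagonal entry at $(x,y)$ is therefore a function of $x$ times a function of $y$. Take $x\ne x'$ and $y\ne y'$, and let $i_1,\ldots,i_4$ be $(x,y)$, $(x',y')$, $(x,y')$, $(x',y)$.
\end{proof}

\citet{CL} applied their theorem to a randomly perturbed binary chain. Consider the same perturbation over any alphabet $\A=\B=\{1,\ldots,k\}$:
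\[
q(i|i)=1-\varepsilon,\qquad q(z|i)=\frac{\varepsilon}{k-1}\quad(z\ne i),\qquad \varepsilon\in(0,1)\setminus\{1-1/k\}.
\]

\begin{theorem}
For this channel, let $P$ be irreducible, aperiodic and invertible. Then for all $a$ and all $b\ne c$, almost surely,
\[
\lim_{n\to\infty}\frac1n\log\bigl|\nu^{[n]}_b(a)-\nu^{[n]}_c(a)\bigr|=\lambda_2-\lambda_1 .
\]
The same holds with $\tilde\nu$, $\sigma$ or $\tilde\sigma$ in place of $\nu$.
\end{theorem}

\begin{proof}
Hypotheses (A1)--(A3) hold. For four distinct states, the ratio \eqref{cross} equals $(k-1)(1-\varepsilon)/\varepsilon\ne1$ at $z=i_1$, and the inverse of this number at $z=i_3$. So the model does not eventually split. The functions $q(z|\cdot)$ are nonconstant and pairwise nonproportional. Theorem~\ref{rigid} therefore covers all four cases.
\end{proof}

We end with four examples showing that the statements are sharp.

\medskip\noindent\emph{Exceptional pairs occur.}
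Run two independent perturbed binary chains side by side, with positive invertible transition matrices. The joint model satisfies (A1)--(A3), and its emission matrix has rank $4$. For a binary factor with transition matrix $P'$, the two exponents sum to $\log(\varepsilon(1-\varepsilon)|\det P'|)$. The first exponent lies between $\log\min(\varepsilon,1-\varepsilon)$ and $0$. So the gap tends to $-\infty$ as $\det P'\to0$, and the two gaps can be made different. By Lemma~\ref{gap}, two states that differ only in the faster factor then have rate strictly below $\lambda_2-\lambda_1$.

\medskip\noindent\emph{Hypothesis \textup{(A3)} is needed.}
Let $\A=\Z/3\Z$, with $P(i,i+1)=1/2$ and all other entries equal to $1/4$. Let $q$ be positive and independent of the state. Then (A1)--(A2) hold and $\nu^{[n]}_b(a)=P^n(b,a)$, so
\[
\nu^{[n]}_b(a)-\nu^{[n]}_c(a)=4^{-n}\bigl(1_{\{a=b+n\}}-1_{\{a=c+n\}}\bigr).
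\]
For every $a$ and every $b\ne c$, this vanishes for exactly one residue of $n$ modulo $3$. The limit exists for no such triple.

\medskip\noindent\emph{Hypothesis \textup{(A2)} is needed.}
Let $X_t=(X'_t,X''_t)$, where $X'$ is the preceding chain on $\{1,2,3\}$, with matrix $P'$, and $X''$ is an independent sequence of fair bits. For $z\in\{0,1\}$ put
\[
q(z|x',x'')=\frac12+(-1)^{z+x''}\,\frac{x'}8 .
\]
Hypotheses (A1) and (A3) hold, and the transition matrix is positive. The observations are independent of $X'$. Thus $\nu^{[n]}_{(b',b'')}(a',a'')=P'^{\,n}(b',a')/2$, and again the difference vanishes infinitely often for every triple.

\medskip\noindent\emph{Hypothesis \textup{(A1)} is needed.}
Let $k=\ell=3$, with $P(i,i)=1/2$ and all other entries equal to $1/4$. Let $q(i|i)=0$ and $q(z|i)=1/2$ for $z\ne i$. Then (A2)--(A3) hold, and the filter is well defined because $P$ is positive. Each $\wedge^2D_z$ has a single nonzero entry, and all $2\times2$ minors of $P$ are nonzero. Hence $\lambda_2$ is finite. However, on the event $\{Z_{-1}=a\}$, which has probability $1/3$, we have $\nu^{[n]}_\rho(a)=1/4$ for all $\rho$ and all $n\ge2$. So no fixed state $a$ attains the gap almost surely.

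\end{document}
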